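# Rounded Clocks Near and Through Resonance: Sharp Comparisons of Continuous and Discrete Quantum Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be the evolution generated by $H(t/T)$, and let $V$ be the one generated by $H(\lfloor t+1/2\rfloor/T)$, a product of exponentials of samples. Jarret proved that $\|V(T)-U(T)\|=O(1/(T\vartheta^2))$ when $H'$ is Lipschitz and every sample has spectral width at most $2\pi-\vartheta$. We show that the worst-case error under this hypothesis has exact order $\min\{1,(T\vartheta)^{-1}+(T^2\vartheta^3)^{-1}\}$. We then remove the hypothesis. For every $H$ with Lipschitz derivative, the error is bounded, up to endpoint terms, by a multiple of $\int_0^1\min\{1,(T\gamma(s)^2)^{-1}\}\,ds$. Here $\gamma(s)$ is the distance from $2\pi\mathbb Z\setminus\{0\}$ of those eigenvalue differences that $H'(s)$ couples. The bound is attained, and it answers Jarret's question on sharp nonresonance for Hamiltonians. With no spectral information at all, most step counts give error $O(T^{-1/2})$ on any given state. Rounding the clock at random gives the optimal order $1/T$ in the mean, also for open systems. The constants in these bounds depend on neither the dimension nor $\|H\|$.

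## 1. Sampling at resonance

A digital simulation replaces a time-dependent Hamiltonian by finitely many of its values. Let $H(s)$, $s\in[0,1]$, be Hermitian matrices with $\|H'\|\le M$ and with $H'$ Lipschitz with constant $L$. For an integer $T\ge1$, let $U(t)$ and $V(t)$ be the evolutions generated on $[0,T]$ by

$$K(t)=H(t/T),\qquad G(t)=H(\lfloor t+1/2\rfloor/T).$$

Thus $V(T)=e^{-iH(1)/2}W_Te^{iH(0)/2}$, where $W_T=e^{-iH((T-1)/T)}\cdots e^{-iH(0)}$. We write

$$E(t)=\|V(t)-U(t)\|,\qquad E_*=\max_{0\le t\le T}E(t).$$

The clock error has period one, so it can drive any transition whose frequency is a nonzero multiple of $2\pi$. Jarret's transfer theorem [1, Theorem 4.4] excludes these resonances by a *width hypothesis*: every sample $H(j/T)$ has eigenvalue differences at most $2\pi-\vartheta$. It gives $E(T)=O(1/(T\vartheta^2))$, with no spectral gap. The bound is informative only for $\vartheta\gg T^{-1/2}$, and the theorem does not apply once the width reaches $2\pi$. Jarret asks whether only the pairs coupled by $H'$ matter, through the time they spend near resonance [1, Section 6.1(iv)].

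We prove three results, stated here for $M,L\le1$ and with absolute constants. The first gives the exact rate under the width hypothesis.

**Theorem A** (informal; see Theorems 3.1 and 3.2). *Under the width hypothesis with $0<\vartheta\le1$,*

$$E_*\le C\min\Big\{1,\ \frac1{T\vartheta}+\frac1{T^2\vartheta^3}\Big\}.$$

*For all small $\vartheta$ and large $T$, a two-level system attains this order.*

This gains a factor $\vartheta$ throughout the range $\vartheta\ge T^{-1/2}$, and it places the true threshold at $\vartheta\asymp T^{-2/3}$.

The second result drops the hypothesis. Let $\gamma(s)$ be the distance from $2\pi\mathbb Z\setminus\{0\}$ of the eigenvalue differences that $H'(s)$ couples (Definition 4.1).

**Theorem B** (informal; see Section 4). *For every $H$,*

$$E(T)\le C\int_0^1\min\Big\{1,\frac1{T\gamma(s)^2}\Big\}\,ds+C\sum_{s\in\{0,1\}}\min\Big\{\frac1{\sqrt T},\frac1{T\gamma(s)}\Big\}.$$

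*The order $1/(T\gamma^2)$ is attained. For analytic $H$, $E_*\to0$ if and only if $\gamma>0$ almost everywhere.*

So the rate $1/T$ holds at any width if the coupled pairs stay off resonance. If they cross it transversally, the rate is $T^{-1/2}$.

The third result needs no knowledge of the spectrum.

**Theorem C** (informal; see Section 5). *For every $H$ and every initial state, the product with $n$ equal steps has error $O(T^{-1/2})$ on average over $T<n\le2T$. If the clock is rounded at random, the mean of a product of $T+1$ exponentials is within $O(1/T)$ of $U(T)$ in operator norm. No random clock with $O(T)$ pieces has a better order for all $H$, and no deterministic one achieves $o(1)$.*

### 1.1 Prior work

The closest work is [1]. We take from it the rounded clock, the method of integrating Duhamel's formula by parts against a correction, and the precessing spin as a test case. Earlier estimates for the exponential midpoint rule [2] and for integrated Hamiltonian differences [3] give only $O(1)$ in this setting, as [1] explains. Step-size resonances are a classical obstruction in geometric integration [4, 5]. The fixed-step results of [6, 7, 8], and the Poisson-randomized ones of Cunningham and Roland [9], track a gapped eigenspace. Query-optimal simulation [10] uses block encodings, at a cost that grows with $\|H\|$.

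Several of our tools are borrowed.

- Lemma 2.1(i) is the integration by parts of Burgarth et al. [3], in the interaction picture.
- Theorem A adapts Glaeser's observation [11] that a nonnegative function with bounded second derivative has small slope where it is small.
- Theorem B solves a commutator equation approximately, as Avron and Elgart do [12]. It uses a time-domain kernel of the kind used in quasi-adiabatic continuation [13, 14], built from Bohman's density [15].
- The constructions in Appendix A turn time into a spatial variable, following Howland [16].
- The average over step counts uses Franel's integral [17].

Random sampling times are established in Hamiltonian simulation [18, 19], Lindbladian simulation [20], and exponential integration [21]. Kim and García-Pintos [22] use random shifts to cancel the first-order error of a splitting. The proof of Theorem 5.2 follows this familiar pattern of an unbiased first-order term. Its contribution is a clock whose error is independent of $\|H\|$, together with a matching lower bound.

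### 1.2 Outline

Section 2 reduces the error to an oscillatory integral. Sections 3, 4 and 5 prove Theorems A, B and C. Section 6 treats generic step lengths and lattice systems, and Section 7 lists open questions. Appendix A contains two constructions for the lower bounds.

## 2. Preliminaries

Matrices carry the operator norm, and maps on matrices, such as $\operatorname{ad}A=[A,\cdot\,]$, carry the induced norm. The width $\operatorname{wd}A$ of a Hermitian matrix is its largest eigenvalue minus its least. It is a seminorm, and $\operatorname{wd}A\le2\|A\|$. The Pauli matrices are $\sigma_x,\sigma_y,\sigma_z$.

The clock error is

$$\tau(t)=t-\lfloor t+1/2\rfloor=\sum_{m\ne0}c_me^{2\pi imt},\qquad |c_m|=\frac1{2\pi|m|},$$

with convergence in $L^2$ on bounded intervals. Taylor's theorem gives

$$\|K-G\|\le\frac{M|\tau|}T,\qquad \int_0^T\Big\|K-G-\frac{\tau}{T}H'(t/T)\Big\|\,dt\le\frac L{24T}.\tag{2.1}$$

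### 2.1 The first-order term

**Lemma 2.1.** *Let $F(t)$, $t\in[0,b]$, be bounded, piecewise continuous and Hermitian. Let $W'=iFW$ with $W(0)=1$, and let $S(t)=\int_0^tF$. Then:*

1. *(i) $\|(W(t)-1)\psi\|\le\|S(t)\psi\|+\int_0^t\|F(u)\|\,\|S(u)\psi\|\,du$ for every vector $\psi$.*
2. *(ii) $\max\|S\|\le\big(1+\int_0^b\|F\|\big)\max\|W-1\|$.*

*Proof.* Integration by parts gives $1-W(t)^\dagger=iW(t)^\dagger S(t)-\int_0^tW^\dagger FS$. Since $\|(W-1)\psi\|=\|(1-W^\dagger)\psi\|$, this proves (i). The identity $iS(t)=W(t)-1+\int_0^tiF(1-W)$ proves (ii). ∎

We apply the lemma to $W=U^\dagger V$ and $F=U^\dagger(K-G)U$, for which $\int_0^T\|F\|\le M/4$. It gives

$$\frac{\max\|S\|}{1+M/4}\le E_*\le(1+M/4)\max\|S\|,\tag{2.2}$$

and (2.1) gives

$$\Big\|S(t)-\frac1T\int_0^t\tau(u)\,U(u)^\dagger H'(u/T)U(u)\,du\Big\|\le\frac L{24T}.\tag{2.3}$$

### 2.2 One pair of levels

**Lemma 2.2.** *Let $H$ be $C^2$ on $[s_-,s_+]$. Let $\lambda(s)\ne\mu(s)$ be continuous eigenvalues, each at distance at least $\Gamma$ from the rest of the spectrum. Suppose that $x=\lambda-\mu$ satisfies $|x-2\pi m|\le\pi$ for an integer $m\ne0$. Let $\psi_\lambda,\psi_\mu$ be unit eigenvectors whose derivatives are orthogonal to their eigenspaces, and put $a=\langle\psi_\lambda,H'\psi_\mu\rangle$. Then*

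$$\Big(2+\frac M2\Big)E_*\ge\frac1{2\pi|m|}\Big|\int_{s_-}^{s_+}a(s)\,e^{iT\int_{s_-}^s(x-2\pi m)}\,ds\Big|-\frac CT,$$

*where $C$ depends only on $M$, $L$ and $\Gamma$.*

*Proof.* Put $\xi_\lambda=U(Ts_-)^\dagger\psi_\lambda(s_-)$, and define $\xi_\mu$ likewise. Kato's adiabatic theorem [23] gives

$$U(Ts)\xi_\lambda=e^{-iT\int_{s_-}^s\lambda}\psi_\lambda(s)+O(1/T).$$

Its proof is one integration by parts against the reduced resolvent, so the constant depends only on $M,L,\Gamma$. By (2.3),

$$\langle\xi_\lambda,(S(Ts_+)-S(Ts_-))\xi_\mu\rangle=\int_{s_-}^{s_+}\tau(Ts)\,a(s)\,e^{iT\int_{s_-}^sx}\,ds+O(1/T).$$

Expand $\tau$ in its Fourier series. For $k\ne-m$ we have $|x+2\pi k|\ge\pi|k+m|$, while $a$, $a'$ and $x'$ are bounded in terms of $M,L,\Gamma$. An integration by parts therefore bounds the $k$th term by $O(1/(T|k||k+m|))$, and these terms sum to $O(1/T)$. The term $k=-m$ has the modulus displayed in the statement. Now apply (2.2). ∎

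## 3. Approaching resonance

### 3.1 The upper bound

Near resonance, the resolvent $(2\pi m+\operatorname{ad}H)^{-1}$ has norm of order $1/\vartheta$, and one might expect each derivative in $s$ to cost another factor $1/\vartheta$. Away from the endpoints it costs only $1/\sqrt\vartheta$, because the width bound holds on both sides of $s$.

**Theorem 3.1.** *Let $0<\vartheta\le1$, and suppose that $\operatorname{wd}H(j/T)\le2\pi-\vartheta$ for $0\le j\le T$. Then*

$$E_*\le C\min\Big\{1,\ \frac1{T\vartheta}+\frac1{T^2\vartheta^3}\Big\},$$

*where $C$ depends only on $M$ and $L$.*

*Proof.* Always $E_*\le2$, which also settles the case $T^2\vartheta<L/2$. So assume $T^2\vartheta\ge L/2$. Since $H$ is within $L/(8T^2)$ of the linear interpolation of its samples, $\operatorname{wd}H(s)\le2\pi-\vartheta/2$ for all $s$.

Put

$$\epsilon=\frac1{8(1+M+L)},\qquad \eta(s)=\epsilon\max\big\{\vartheta,\ \min\{\sqrt\vartheta,s,1-s\}\big\}.$$

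For real $y$ with $|y|\le\eta(s)$, we claim that

$$\operatorname{wd}\big(H(s)+yH'(s)\big)\le2\pi-\vartheta/4.\tag{3.1}$$

If $|y|\le\epsilon\vartheta$, this follows from $\operatorname{wd}(yH')\le2M\epsilon\vartheta$. Otherwise $s+y\in[0,1]$ and $y^2\le\epsilon^2\vartheta$, and it follows from $\|H(s)+yH'(s)-H(s+y)\|\le Ly^2/2$.

Now let $z$ be complex with $|z|\le\eta(s)$, and put $H_z=H(s)+zH'(s)$. For $u\ge0$, the norm $\|e^{\pm uH_z}\|$ is at most $e^{u\ell_\pm}$, where $\ell_\pm$ is the largest eigenvalue of the Hermitian part of $\pm H_z$. By (3.1),

$$\|e^{\pm u\operatorname{ad}H_z}\|\le\|e^{uH_z}\|\,\|e^{-uH_z}\|\le e^{u(2\pi-\vartheta/4)}.$$

Taking Laplace transforms, we obtain for every integer $m\ne0$

$$\big\|(2\pi m+\operatorname{ad}H_z)^{-1}\big\|\le\frac1{2\pi(|m|-1)+\vartheta/4}\le\frac4{|m|\vartheta}.$$

Write $\rho(s)=(2\pi m+\operatorname{ad}H(s))^{-1}$ and $\mathsf d=\operatorname{ad}H'(s)$. The Taylor coefficients in $z$ of the resolvent above are $(-1)^k\rho(\mathsf d\rho)^k$. Cauchy's estimates bound their norms by $4/(|m|\vartheta\eta^k)$. We have $\rho'=-\rho\,\mathsf d\rho$ and, almost everywhere, $\rho''=2\rho(\mathsf d\rho)^2-\rho(\operatorname{ad}H'')\rho$. Since $\eta^2\le\vartheta$, it follows that

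$$\|\rho^{(k)}(s)\|\le\frac C{|m|\,\vartheta\,\eta(s)^k},\qquad k=0,1,2.\tag{3.2}$$

For a matrix function $A(s)$, put

$$I_m[A]=\frac1T\int_0^te^{2\pi imu}U(u)^\dagger A(u/T)U(u)\,du,$$

so that $\|I_m[A]\|\le\|A\|_{L^1[0,1]}$. If $A$ is Lipschitz, differentiating $e^{2\pi imu}U^\dagger(\rho A)U$ gives

$$\|I_m[A]\|\le\frac2T\|\rho A\|_\infty+\frac1T\big\|I_m[(\rho A)']\big\|.$$

Apply this first to $A=H'$, for which $(\rho A)'=\rho H''+\rho'H'$, and then to $A=\rho'H'$:

$$\|I_m[H']\|\le\frac{2\|\rho H'\|_\infty+\|\rho H''\|_{L^1}}T+\frac{2\|\rho\rho'H'\|_\infty+\|(\rho\rho'H')'\|_{L^1}}{T^2}.$$

By (3.2), the first numerator is at most $C/(|m|\vartheta)$, and the second is at most

$$\frac C{|m|\vartheta^2}\Big(\sup\frac1\eta+\int_0^1\frac{ds}{\eta^2}\Big).$$

Here $\eta\ge\epsilon\vartheta$, and

$$\epsilon^2\int_0^1\frac{ds}{\eta^2}\le\frac1\vartheta+2\int_0^\infty\frac{ds}{\max\{\vartheta,s\}^2}=\frac5\vartheta.$$

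Hence, uniformly in $t$,

$$\|I_m[H']\|\le\frac C{|m|}\Big(\frac1{T\vartheta}+\frac1{T^2\vartheta^3}\Big).$$

The integral in (2.3) equals $\sum_{m\ne0}c_mI_m[H']$. Summing over $m$ and using (2.2) completes the proof. ∎

### 3.2 The lower bound

**Theorem 3.2.** *There are absolute constants $c,\vartheta_0,T_0>0$ with the following property. For $0<\vartheta\le\vartheta_0$ and $T\ge T_0$, some smooth $2\times2$ family with $M,L\le1$ and width at most $2\pi-\vartheta$ satisfies*

$$E_*\ge c\min\Big\{1,\ \frac1{T\vartheta}+\frac1{T^2\vartheta^3}\Big\}.$$

*Proof.* Let $y(s)$ satisfy $\vartheta\le y\le\pi$ and $|y'|,|y''|\le1$. Put $x=2\pi-y$, $R=e^{-is\sigma_x/20}$ and $H=\frac x2R\sigma_zR^\dagger$. Then

$$R^\dagger H'R=\frac{x'}2\sigma_z-\frac x{20}\sigma_y,\qquad R^\dagger H''R=\Big(\frac{x''}2-\frac x{200}\Big)\sigma_z-\frac{x'}{10}\sigma_y,$$

so $M,L\le1$. The columns of $R$ are eigenvectors as in Lemma 2.2, with $a=ix/20$. Since $\int_0^{s_+}y\,e^{-iT\int_0^sy}ds=O(1/T)$, that lemma gives

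$$E_*\ge\frac1{50}\Big|\int_0^{s_+}e^{-iT\int_0^sy}\,ds\Big|-\frac CT\qquad\text{for every }s_+\in(0,1].\tag{3.3}$$

First take $y\equiv\vartheta$ and $s_+=\min\{1,1/(T\vartheta)\}$. The integral has modulus at least $s_+/2$. This suffices when $T\vartheta<\pi$.

When $T\vartheta\ge\pi$, we also take

$$\Omega=2T\vartheta,\qquad\beta=\min\Big\{\frac12,\frac1{8T^2\vartheta^3}\Big\},\qquad y=2\vartheta(1+\beta\cos\Omega s).$$

This $y$ is admissible for $\vartheta\le1$. Let $s_+\ge1/2$ be the largest multiple of $2\pi/\Omega$ in $[0,1]$. The integral in (3.3) is then $\int_0^{s_+}e^{-i(\Omega s+\beta\sin\Omega s)}ds$. Its modulus is $s_+J_1(\beta)\ge\beta/5$, where $J_1$ is the Bessel function.

The better of the two choices gives the claimed bound minus $C/T$. That term is absorbed when $\vartheta_0$ is small and $T_0$ is large. ∎

## 4. Crossing resonance

From now on the width is arbitrary.

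**Definition 4.1.** Let $P_\lambda$ be the spectral projectors of $H(s)$. A difference $\lambda-\mu$ is *coupled* at $s$ if $P_\lambda H'(s)P_\mu\ne0$. The *detuning* $\gamma(s)$ is the least distance from a coupled difference to $2\pi\mathbb Z\setminus\{0\}$, capped at $2\pi$.

The detuning is upper semicontinuous, hence measurable. Indeed, for $0<\delta\le2\pi$, the condition $\gamma(s)\ge\delta$ is equivalent to $f(\operatorname{ad}H(s))H'(s)=0$, for any continuous $f$ that is nonzero exactly on the open $\delta$-neighborhood of $2\pi\mathbb Z\setminus\{0\}$.

### 4.1 A correction that exists at resonance

The correction of [1] solves its equation exactly, and so it has poles at the resonances. Ours leaves a remainder supported near them.

**Lemma 4.2.** *For each $\delta>0$ there are a Lipschitz $Y_\delta(t)$ and a continuous $R_\delta(t)$ on $[0,T]$ such that, with $g=\max\{\gamma(t/T),\delta\}$:*

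1. *(i) $\|Y_\delta(t)\|\le\pi M/(2Tg)$.*
2. *(ii) $\|R_\delta(t)\|\le M/2$, and $R_\delta(t)=0$ if $\gamma(t/T)\ge\delta$.*
3. *(iii) The defect $D_\delta=Y_\delta'+i[K,Y_\delta]-(\tau H'(t/T)-R_\delta)/T$ satisfies, for almost every $t$,*

$$\|D_\delta(t)\|\le\frac1{T^2}\Big(\frac{\pi L}{2g}+\frac{\pi^2M^2}{2g^2}\Big).$$

*Proof.* Write $\hat f(u)=\int f(\xi)e^{-iu\xi}d\xi$. Let $f(\xi)=\sqrt2\cos\pi\xi$ for $|\xi|\le1/2$ and $f=0$ elsewhere, and put

$$\phi(u)=\frac{\hat f(u)^2}{2\pi}=\frac{4\pi\cos^2(u/2)}{(\pi^2-u^2)^2}.$$

By Plancherel's theorem, $\phi$ is an even probability density with second moment $\|f'\|_2^2=\pi^2$. Its transform vanishes outside $(-1,1)$. Put

$$\phi_\delta(u)=\delta\phi(\delta u),\qquad w_\delta(u)=\operatorname{sgn}(u)\int_{|u|}^\infty\phi_\delta.$$

The distributional derivative of $w_\delta$ is the unit mass at $0$ minus $\phi_\delta$. Also,

$$\int|w_\delta|=\int|u|\phi_\delta\le\frac\pi\delta,\qquad\int|u\,w_\delta|=\frac12\int u^2\phi_\delta=\frac{\pi^2}{2\delta^2}.\tag{4.1}$$

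With $B_s(u)=e^{-iuH(s)}H'(s)e^{iuH(s)}$, define

$$\mathcal Y_\delta(t,s)=\int w_\delta(u)\tau(t-u)B_s(u)\,du,\qquad\mathcal R_\delta(t,s)=\int\phi_\delta(u)\tau(t-u)B_s(u)\,du.$$

Set $Y_\delta(t)=\mathcal Y_\delta(t,t/T)/T$ and $R_\delta(t)=\mathcal R_\delta(t,t/T)$.

We first prove the three bounds with $\delta$ in place of $g$. Those on $Y_\delta$ and $R_\delta$ follow from $|\tau|\le1/2$ and (4.1). Substituting $v=t-u$ gives

$$e^{itH(s)}\mathcal Y_\delta e^{-itH(s)}=\int w_\delta(t-v)\tau(v)B_s(-v)\,dv.$$

Differentiating in $t$, we find for $t\notin\mathbb Z+\frac12$ that

$$\partial_t\mathcal Y_\delta+i[H(s),\mathcal Y_\delta]=\tau(t)H'(s)-\mathcal R_\delta.$$

The map $s\mapsto B_s(u)$ is Lipschitz with constant $L+2|u|M^2$. By (4.1), $s\mapsto\mathcal Y_\delta(t,s)$ is therefore Lipschitz with constant $\pi L/(2\delta)+\pi^2M^2/(2\delta^2)$, uniformly in $t$. The defect $D_\delta$ comes only from this dependence on $s$, which proves (iii) with $\delta$ in place of $g$.

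To pass to $g$, take spectral projectors $P_\lambda,P_\mu$ of $H(s)$ and put $x=\lambda-\mu$. Then

$$P_\lambda\mathcal R_\delta P_\mu=\sum_{m\ne0}c_me^{2\pi imt}\,\hat\phi_\delta(x+2\pi m)\,P_\lambda H'P_\mu.\tag{4.2}$$

The same formula holds for $\mathcal Y_\delta$ with $\hat w_\delta$ in place of $\hat\phi_\delta$. For $|\xi|\ge\delta$ we have $\hat\phi_\delta(\xi)=0$ and $\hat w_\delta(\xi)=1/(i\xi)$, and the latter does not depend on $\delta$. Hence, for $\delta'\ge\delta$,

$$R_\delta=R_{\delta'}=0\quad\text{and}\quad Y_\delta=Y_{\delta'}\qquad\text{on }\{t:\gamma(t/T)\ge\delta'\}.$$

This proves (i) and (ii). Two Lipschitz functions that agree on a set have equal derivatives almost everywhere on it, so $D_\delta=D_{\delta'}$ almost everywhere on the same set. Letting $\delta'$ range over the rationals proves (iii). ∎

### 4.2 The comparison

**Theorem 4.3.** *Let $\delta>0$ and $g(s)=\max\{\gamma(s),\delta\}$. For $0\le t\le T$,*

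$$\begin{aligned}E(t)\le{}&\frac M2\,\big|\{s:\gamma(s)<\delta\}\big|+\frac{\pi M}{2T}\Big(\frac1{g(0)}+\frac1{g(t/T)}\Big)\\&+\frac L{24T}+\frac1T\int_0^1\Big(\frac{\pi(2L+M^2)}{4g}+\frac{\pi^2M^2}{2g^2}\Big)ds.\end{aligned}$$

*The first term may be replaced by $\sup_t\|R_\delta(t)\|$.*

*Proof.* With $Y=Y_\delta$, we have almost everywhere

$$\frac d{dt}\big(U^\dagger(1-iY)V\big)=iU^\dagger\big(K-G-Y'-i[K,Y]-iY(K-G)\big)V.$$

By the definition of $D_\delta$, the matrix between $U^\dagger$ and $V$ on the right equals

$$\Big(K-G-\frac\tau TH'(t/T)\Big)+\frac{R_\delta}T-D_\delta-iY(K-G).$$

Integrate over $[0,t]$ and take norms. The boundary terms contribute $\|Y(0)\|+\|Y(t)\|$. The first term contributes at most $L/(24T)$ by (2.1). Lemma 4.2 bounds the second and third. The fourth has norm at most $\pi M^2/(4T^2g)$. ∎

Taking $\delta=T^{-1/2}$ and using $g\le2\pi$ gives the inequality in Theorem B. The next corollary restates it in terms of the time spent near resonance.

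**Corollary 4.4.** *With $C$ depending only on $M$ and $L$:*

1. *(i) If $\gamma\ge\gamma_0>0$, then $E_*\le C/(T\gamma_0^2)$.*
2. *(ii) If $0<\nu\le1$ and $|\{\gamma<r\}|\le\kappa r^\nu$ for all $r>0$, then $E_*\le C\kappa T^{-\nu/2}$.*
3. *(iii) If $\gamma>0$ almost everywhere, then $E_*\to0$ as $T\to\infty$.*

*Proof.* For (i), take $\delta=\gamma_0$. For (iii), let $T\to\infty$ and then $\delta\to0$. For (ii), take $\delta=T^{-1/2}$ and use

$$\int_0^1g^{-2}\,ds=\int_\delta^\infty2r^{-3}|\{g<r\}|\,dr\le2\kappa\delta^{\nu-2}.$$

The endpoint terms are absorbed because the choice $r=3\pi$ gives $\kappa\ge1/(3\pi)$. ∎

### 4.3 Sharpness

Theorem 3.1 might suggest that the exponent of $\gamma_0$ in Corollary 4.4(i) can be lowered too. It cannot. A pair that $H'$ leaves uncoupled may be exactly resonant and be driven at second order.

**Theorem 4.5.** *Let $n\ge5$, let $T\ge n^2$ be a multiple of $4n$, and put $\gamma_0=\pi/(2n)$. Some analytic matrix family with $M,L\le1$ and $\gamma\ge\gamma_0$ satisfies*

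$$E(T)\ge\frac1{2000\,T\gamma_0^2}.$$

The proof is in Appendix A.1. Taking $n$ divisible by $4$, $T=n^2$ and $\kappa=\gamma_0^{-\nu}$ shows that the order $\kappa T^{-\nu/2}$ in Corollary 4.4(ii) is also attained, for every $\nu$. For a single fixed family we have the following converse.

**Proposition 4.6.** *Let $H$ be real analytic on $[0,1]$.*

1. *(i) $E_*\to0$ if and only if $\gamma>0$ almost everywhere.*
2. *(ii) Suppose that at some $s_0\in(0,1)$ two isolated eigenvalue branches have a coupled difference $x$ with $x(s_0)\in2\pi\mathbb Z\setminus\{0\}$ and $x'(s_0)\ne0$. Then $\liminf\sqrt T\,E_*>0$.*

*Proof.* One direction of (i) is Corollary 4.4(iii). For the other, Rellich's theorem [24, Chapter II] labels the eigenvalues and eigenprojectors analytically, and distinct branches meet at finitely many points. If $\gamma$ has infinitely many zeros, then some pair of branches has $x\equiv2\pi m$ with $m\ne0$ and $P_\lambda H'P_\mu\not\equiv0$. On a short interval free of crossings, we can choose eigenvectors with $\int a\ne0$. Lemma 2.2 then gives $\liminf E_*>0$.

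For (ii), choose the eigenvectors so that $a(s_0)\ne0$, and apply Lemma 2.2 on a short interval about $s_0$. By stationary phase, the modulus of the integral is asymptotic to $|a(s_0)|\sqrt{2\pi/(T|x'(s_0)|)}$. ∎

## 5. Arbitrary spectra

In this section $T>0$ is real, and the number of steps is a separate parameter.

### 5.1 Most step counts

Let $V_n$ be the evolution at time $T$ generated by $H(\lfloor nt/T+1/2\rfloor/n)$. It is the product of [1] with step length $T/n$.

**Theorem 5.1.** *For every unit vector $\psi$ and integer $N\ge1$,*

$$\frac1N\sum_{n=N+1}^{2N}\|(V_n-U(T))\psi\|\le\Big(1+\frac{TM}{2N}\Big)\Big(\frac{TM}{\sqrt2\,N^{3/2}}+\frac{TL}{24N^2}\Big).$$

*Proof.* Write $n=qa$ and $n'=qb$ with $a,b$ coprime. Parseval's identity gives Franel's bound $|\int_0^1\tau(ns)\tau(n's)\,ds|\le1/(12ab)$. Therefore

$$\sum_{n,n'\le2N}\Big|\int_0^1\tau(ns)\tau(n's)\,ds\Big|\le\frac{2N}{12}\sum_{(a,b)=1}\frac1{ab\max\{a,b\}}=\frac N2.$$

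The last sum equals $3$. Indeed, dropping coprimality multiplies it by $\zeta(3)$, and gives $3\zeta(3)$ by Euler's identity $\sum_bb^{-2}\sum_{a\le b}a^{-1}=2\zeta(3)$.

For a vector-valued $f\in L^2[0,1]$, choose unit vectors $e_n$ in the directions of $\int_0^1\tau(ns)f(s)\,ds$. The Cauchy–Schwarz inequality gives

$$\sum_{n\le2N}\Big\|\int_0^1\tau(ns)f(s)\,ds\Big\|\le\Big\|\sum_{n\le2N}\tau(n\,\cdot)e_n\Big\|_2\|f\|_2\le\sqrt{N/2}\,\|f\|_2.\tag{5.1}$$

Now use Lemma 2.1 for $U^\dagger V_n$ in the variable $s=t/T$. For $n>N$, the generator satisfies $\|F_n\|\le TM/(2N)$. As in (2.3), $S_n(s_1)\psi$ is within $TL/(24N^2)$ of $(T/n)\int_0^1\tau(ns)f(s)\,ds$, where

$$f(s)=\mathbf 1_{s\le s_1}\,U(Ts)^\dagger H'(s)U(Ts)\psi.$$

This $f$ does not depend on $n$, and $\|f\|_2\le M$. By (5.1), the mean of $\|S_n(s_1)\psi\|$ over $N<n\le2N$ is at most the second factor in the theorem, for every $s_1$. Averaging Lemma 2.1(i) over $n$ finishes the proof. ∎

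At $N=T$ the bound is $O(T^{-1/2})$. It still tends to zero when $N\gg T^{4/5}$, which allows steps of unbounded length.

### 5.2 Stochastic rounding

Let $\mathcal L(s)$ be linear maps on a finite-dimensional normed space, each generating a contraction semigroup. Assume that $\|\mathcal L'\|\le M$ and that $\mathcal L'$ is Lipschitz with constant $L$. Let $U$ be the propagator of $T\mathcal L(s)$ over $[0,1]$.

Draw $\theta_0,\dots,\theta_{N-1}$ independently and uniformly from $[0,1]$. On $[j/N,(j+1)/N]$, let the clock $\chi(s)$ equal $j/N$ until $s=(j+\theta_j)/N$, and $(j+1)/N$ afterwards. The propagator $V$ of $T\mathcal L(\chi(s))$ is a product of $N+1$ exponentials of samples, with nonnegative durations.

**Theorem 5.2.** *With this clock,*

$$\|\mathbb EV-U\|\le\frac{TL}{12N^2}+\frac{7\,T^2M^2}{120\,N^3}.$$

*Proof.* The mean $\bar{\mathcal L}(s)=\mathbb E\mathcal L(\chi(s))$ is the linear interpolation of the samples. By the Lie product formula, its values generate contractions. Duhamel's formula bounds the distance of its propagator $\bar U$ from $U$ by $T\int_0^1\|\bar{\mathcal L}-\mathcal L\|\le TL/(12N^2)$.

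Let $V_j$ and $\bar U_j$ be the propagators over the $j$th interval. There, $\Delta=T(\mathcal L\circ\chi-\bar{\mathcal L})$ has mean zero, and

$$\int\|\Delta\|\le\frac{TM}{N^2}\cdot\frac{\theta_j^2+(1-\theta_j)^2}2.$$

Iterate Duhamel's formula once. The term linear in $\Delta$ has mean zero, and the remainder has norm at most $\frac12(\int\|\Delta\|)^2$. Since $\mathbb E(\theta^2+(1-\theta)^2)^2=7/15$,

$$\|\mathbb EV_j-\bar U_j\|\le\frac{7\,T^2M^2}{120\,N^4}.$$

By independence, $\mathbb EV$ is the ordered product of the contractions $\mathbb EV_j$, so these $N$ errors add. ∎

For $\mathcal L=-iH$ and $N=T$, the bound is $(L/12+7M^2/120)/T$ at every width. Lindbladians, including $-i\operatorname{ad}H$, generate trace-norm contractions after tensoring with the identity. So the theorem also bounds the diamond-norm error of the channel that the random product implements, with $M$ and $L$ measured in that norm.

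**Proposition 5.3.** *Let $\chi:[0,1]\to[0,1]$ be any random step function with at most $N$ pieces, and let $V$ be the evolution at time $T$ generated by $H(\chi(t/T))$. There is a matrix family with $M\le1$ and $L=0$ for which*

$$\|\mathbb EV-U(T)\|\ge c\min\{1,T^2/N^3\}.$$

*If $\chi$ is deterministic, there is one for which $\|V-U(T)\|\ge c\min\{1,T/N\}$. Here $c>0$ is absolute.*

The proof is in Appendix A.2.

## 6. Examples

**Example 6.1** (Almost every step length). *Fix any $d\times d$ family $H$ with Lipschitz derivative. For almost every $h>0$, the family $hH$ satisfies $E_*=O(T^{-\nu/2})$ for every $\nu<1$.*

*Proof.* Let $\gamma_h$ be the detuning of $hH$. For real $x$ and $r\le\pi$, consider the $h\in[0,h_1]$ for which $hx$ is within $r$ of $2\pi\mathbb Z\setminus\{0\}$. They lie in at most $h_1|x|/\pi$ intervals of length $2r/|x|$. Hence

$$\int_0^{h_1}|\{\gamma_h<r\}|\,dh\le d^2h_1r.$$

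For rational $\nu<1$, the sum $\sum_{k\ge0}2^{\nu k}|\{\gamma_h<2^{-k}\}|$ is therefore integrable in $h$ over $[0,h_1]$, and so it is finite almost everywhere. Apply Corollary 4.4(ii). ∎

A lattice Hamiltonian on $n$ sites typically has width of order $n$, so the width hypothesis forces steps of length $O(1/n)$. Theorem 4.3 allows much longer steps, because local terms couple weakly at high frequency, as in [25].

**Example 6.2** (Lattice systems). *Let $H=\sum_XH_X(s)$, where each term is differentiable and acts on a set $X$ of at most $k$ sites. Suppose that $\sum_{X\ni i}\|H_X\|\le J$ for every site $i$, and that $\sum_X\|H_X'\|\le M_1$. If $Jk\le1$, then*

$$E_*\le M_1e^{-\pi/(4Jk)}+\frac{M+L+M^2}T.$$

*Proof.* After $j-1$ commutators with $H$, each term arising from $H_X'$ acts on at most $jk$ sites. Thus $\|(\operatorname{ad}H)^jH_X'\|\le j!\,(2Jk)^j\|H_X'\|$. With $y=1/(4Jk)$, this gives $\|B_s(u\pm iy)\|\le2M_1$ for real $u$. Plancherel's theorem gives $\int|\phi_\pi(u\pm iy)|\,du\le e^{\pi y}$.

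The $m$th term of (4.2), summed over pairs of projectors, is $c_me^{2\pi imt}\int\phi_\pi(u)e^{-2\pi imu}B_s(u)\,du$. Shift its contour to $\operatorname{Im}u=-y\operatorname{sgn}m$. Since $y\ge1/4$,

$$\|R_\pi\|\le\frac{2M_1}\pi\sum_{m\ge1}\frac{e^{-(2m-1)\pi y}}m\le M_1e^{-\pi y}.$$

Apply Theorem 4.3 with $\delta=\pi$. ∎

Now fix $J$ and $k$, let $M_1=O(n)$, and apply this to $hH$. A step $h$ of order $1/\log(n/\varepsilon)$ makes the first term at most $\varepsilon$. No spectral gap is needed.

## 7. Discussion

The width hypothesis does two things. It keeps coupled pairs off resonance, which Theorem B shows is enough for the rate $1/T$. It also confines the spectrum, which is what gives the better dependence on $\vartheta$ in Theorem A. Theorem 4.5 shows that nonresonance of coupled pairs alone does not give that dependence. At a fixed width such as $\pi$, the explicit constants of [1] remain smaller than those of Theorem 4.3.

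Each deterministic bound extends the transfer principle. If $P$ and $Q$ are orthogonal projectors commuting with $H(0)$ and $H(1)$, then $\|(1-Q)W_TP\|$ and $\|(1-Q)U(T)P\|$ differ by at most $E(T)$ [1, Proposition 2.4]. In particular, the gapless adiabatic theorem of [12] passes to $W_T$, at any width, whenever $H'$ is Lipschitz and $\gamma>0$ almost everywhere.

### 7.1 Open questions

1. *Fixed dimension.* Our proof of Theorem 4.5 gives no bound on the dimension. Is $1/(T\gamma_0^2)$ still optimal when the dimension is fixed?
2. *Nonanalytic families.* Can $E_*$ tend to zero when $\gamma$ vanishes on a nowhere dense set of positive measure?
3. *Given unitaries.* Our results apply to a unitary family through any Hermitian logarithm with Lipschitz derivative. We do not treat families whose free arc closes in a way that leaves no such logarithm. That part of [1, Section 6.1(iv)] remains open.
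4. *Open systems.* Theorem 5.2 answers [1, Section 6.1(iii)] for a random clock. Does Theorem 4.3 have a counterpart for Lindbladians on the deterministic clock?

## Appendix A. Constructions for the lower bounds

Both constructions compute with operators on a circle and then pass to matrices. The passage uses two standard facts. If uniformly bounded perturbations of a fixed self-adjoint operator converge strongly, then so do the evolutions, by the Dyson series. The operator norm is lower semicontinuous under strong limits.

### A.1 Proof of Theorem 4.5

**The operators.** Let $b$ be the convolution of $\mathbf 1_{[0,1]}$ with the symmetric tent of height one on $[0,n-1]$, and put $\beta=(n-1)/2$. Then $b$ is $C^1$ and supported in $[0,n]$, with $0\le b\le1$, $|b'|\le2/(n-1)$ and $\int|b'|\le2$. Moreover,

$$\sum_{j\in\mathbb Z}b(x+j)=\int b=\beta,\qquad\int b(x)e^{2\pi ix}\,dx=0.$$

On $L^2(\mathbb R/4n\mathbb Z;\mathbb C^2)$, let $D=-i\partial_x+\pi\sigma_z$. Let $A$ be multiplication by

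$$A(x)=\tfrac1{10}\big(n\,b(x)\sigma_z+b(x-n)\sigma_x-n\,b(x-2n)\sigma_z-b(x-3n)\sigma_x\big),\qquad0\le x\le4n.$$

The operator $B=i[D,A]=A'+i\pi[\sigma_z,A]$ is multiplication by a continuous function, and $\|B\|<1$. The four terms of $A$ live on separate arcs, so $[A',A]=0$ and $\|[B,A]\|\le4\pi/100$. Also $B(x+2n)=-B(x)$.

**The matrices.** Let $\Lambda_k$ multiply the $j$th Fourier mode by $(1-|j|/k)_+$, and put $A_k=\Lambda_kA\Lambda_k$. On the finite-dimensional range of $\Lambda_k$, define

$$H_k(s)=e^{-isA_k}De^{isA_k}.$$

Its first two derivatives are the conjugates of $B_k=\Lambda_kB\Lambda_k$ and $i[B_k,A_k]$ by the same unitary. The commutator of $\Lambda_k$ with multiplication by a continuous function tends to zero in norm, as one sees first for trigonometric polynomials. Hence $[B_k,A_k]-\Lambda_k^2[B,A]\Lambda_k^2\to0$, and $M,L\le1$ for large $k$.

The eigenvalues of $D$ are $j\gamma_0\pm\pi$. By antiperiodicity, $B_k$ couples only modes whose indices differ by an odd integer. Since $2\pi=4n\gamma_0$, every coupled difference is an odd multiple of $\gamma_0$, and every resonance is an even one. Thus $\gamma\ge\gamma_0$.

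In the rotating frame, the two evolutions of $H_k$ are

$$U(T)=e^{-iA_k}e^{-i(TD-A_k)},\qquad V(T)=e^{-iA_k}\big(e^{-iD/2}e^{iA_k/T}e^{-iD/2}\big)^T.$$

On the orthogonal complement of the range of $\Lambda_k$, both formulas give $e^{-iTD}$. Since $A_k\to A$ strongly, it suffices to show that the two formulas, with $A$ in place of $A_k$, differ in norm by at least $n^2/(3200T)$. This exceeds $1/(2000\,T\gamma_0^2)$.

**The computation.** Multiply both formulas on the left by $e^{iTD}e^{iA}$. The operator $e^{itD}Ae^{-itD}$ is multiplication by $A_t(x)=e^{i\pi t\sigma_z}A(x+t)e^{-i\pi t\sigma_z}$. So the formulas become multiplication by continuous unitary functions $u(x)$ and $v(x)$. Here $u(x)$ is the value at $t=T$ of the solution of $W'=iA_t(x)W/T$ with $W(0)=1$, and

$$v(x)=e^{iA_{T-1/2}(x)/T}\cdots e^{iA_{1/2}(x)/T}.$$

The distance is at least $\|v(0)-u(0)\|$. Put $\alpha=n\beta/(10T)\le1/20$ and $\epsilon=\beta/(10T)$.

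At half-integer $t$, conjugation by $e^{i\pi t\sigma_z}$ sends $\sigma_x$ to $-\sigma_x$. Therefore

$$v(0)=\big(e^{i\epsilon\sigma_x}e^{-i\alpha\sigma_z}e^{-i\epsilon\sigma_x}e^{i\alpha\sigma_z}\big)^{T/(4n)}.$$

The bracket has determinant one and half-trace $1-2\sin^2\alpha\sin^2\epsilon$. Its eigenvalues are thus $e^{\pm i\omega}$, where $\sin(\omega/2)=\sin\alpha\sin\epsilon$. This gives $0.9\,\alpha\epsilon\le\omega/2\le2\alpha\epsilon$. Since $T\alpha\epsilon/(4n)=\beta^2/(400T)\le1/1600$,

$$\|v(0)-1\|=2\sin\frac{T\omega}{8n}\ge\frac{\beta^2}{400T}=\frac{(n-1)^2}{1600T}.$$

For $u(0)$, the $\sigma_z$ arcs contribute $e^{i\alpha\sigma_z}$ and $e^{-i\alpha\sigma_z}$ alternately. On a $\sigma_x$ arc, the generator $F=A_t(0)/T$ has integral zero, and $\int\|F\|=\beta/(10T)$. An integration by parts bounds its partial integrals by $\frac1{10T}\cdot\frac3{2\pi}\le\frac1{20T}$. By Lemma 2.1(i), the propagator over that arc is within $\beta/(200T^2)$ of the identity. There are $T/(2n)$ such arcs, so $\|u(0)-1\|\le1/(800T)$.

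For $n\ge5$ we conclude that

$$\|v(0)-u(0)\|\ge\frac{(n-1)^2-2}{1600T}\ge\frac{n^2}{3200T}.\qquad∎$$

### A.2 Proof of Proposition 5.3

On $L^2(\mathbb R/\mathbb Z)$, take $H(s)=-iT^{-1}\partial_x+s\,b(x)$, with $b$ real and continuous and $|b|\le1$. In the interaction picture, $U(T)^\dagger V$ is multiplication by $e^{i\Phi(x)}$, where

$$\Phi(x)=T\int_0^1(s-\chi(s))\,b(x+s)\,ds.$$

Hence $\|\mathbb EV-U(T)\|\ge|\mathbb Ee^{i\Phi(0)}-1|$.

Divide $[0,1]$ into $2N$ equal cells. On the $j$th cell let $b(s)=\epsilon_j\sin(4\pi Ns)$, with $|\epsilon_j|\le1$. The clock is constant on the interiors of at least $N$ cells. Each of these contributes $-\epsilon_jT/(8\pi N^2)$ to $\Phi(0)$, whatever value the clock takes there.

If $\chi$ is deterministic, choose the $\epsilon_j$ on $N$ such cells, and set the others to zero, so that $\Phi(0)=\min\{1,T/(8\pi N)\}$. This gives the second bound.

If $\chi$ is random, put $y=\min\{1,T/(8\pi N^2)\}$. Take the $\epsilon_j$ to be independent random signs times the amplitude that makes each such contribution $\pm y$. For every realization of $\chi$, the average of $\cos\Phi(0)$ over the signs is at most $\cos^Ny\le e^{-Ny^2/2}$. Some choice of signs therefore gives

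$$1-\mathbb E\cos\Phi(0)\ge1-e^{-Ny^2/2}\ge c\min\{1,T^2/N^3\}.$$

Finally, compress $H$ to finitely many Fourier modes, which keeps $M\le1$ and $L=0$. The evolutions converge strongly for each realization, and their means do so by dominated convergence. Both bounds thus hold for matrices after halving $c$. ∎
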